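\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Virtual Legendrian Knots Without Zigzags]{Vassiliev Invariants of Virtual Legendrian Knots Without Zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cahn and Levi that virtual Legendrian knots and virtual framed knots have the same Vassiliev invariants. A Legendrian invariant is extended to framed knots by integrating its derivatives, from the highest one down, along paths of singular curves. The proof uses general position and the $h$-principle for immersed curves. It does not use the stabilization theorem of Fuchs and Tabachnikov.
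\end{abstract}

\maketitle

Throughout, manifolds and maps are smooth, surfaces are compact and oriented, and invariants take values in a fixed abelian group $\mathcal A$. A curve is an immersion of the oriented circle.

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Cahn and Levi \cite{CL}. A cooriented wavefront on a surface $F$ lifts to a Legendrian curve in the spherical cotangent bundle $ST^*F$. Virtual Legendrian knot theory studies such knots up to Legendrian isotopy and up to adding or removing handles of $F$ away from the front. The definition was proposed by Chernov, on the model of \cite{CKS}. Virtual framed knots are defined in the same way, and every virtual Legendrian knot has a natural framing.

The comparison of Legendrian and framed Vassiliev invariants began with Fuchs and Tabachnikov \cite{FT} for the standard contact $\mathbb R^3$, and with Goryunov \cite{Goryunov} and Hill \cite{Hill} for $ST^*\mathbb R^2$. Chernov \cite{Chernov} showed that the two groups of invariants agree, for any coefficients, in a large class of contact manifolds that includes $ST^*F$. He also found manifolds in which they differ. Cahn and Levi proved the virtual version.

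\begin{thm}[Cahn--Levi]\label{main}
Let $\mathcal L$ be a connected component of the space of virtual Legendrian curves, and let $\mathcal F$ be the component of the space of virtual framed curves containing it. Write $\mathcal V_n^{\mathcal L}$ and $\mathcal V_n^{\mathcal F}$ for the groups of $\mathcal A$-valued Vassiliev invariants of order $\le n$ of the Legendrian knots in $\mathcal L$ and of the framed knots in $\mathcal F$. Then restriction $\phi:\mathcal V_n^{\mathcal F}\to\mathcal V_n^{\mathcal L}$ is an isomorphism.
\end{thm}

\begin{cor}\label{cor}
If two virtual Legendrian knots are virtually framed isotopic and have the same virtual Maslov number, then every Vassiliev invariant takes the same value on them.
\end{cor}

The proofs in \cite{Chernov,CL} rest on the theorem of Fuchs and Tabachnikov that smoothly isotopic Legendrian knots become Legendrian isotopic after enough zigzags are added. That theorem is proved by imitating Reidemeister moves with fronts \cite{FT}, or by convex surface theory \cite{DG}. One must then count the zigzags, show that invariants of finite order allow them to be cancelled, extend the invariant by a recursion to framed knots with no Legendrian representative, and check the order of the extension.

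We replace all of these steps by one formula, \eqref{formula} below. It defines the $k$th derivative of the extension as the integral of the $(k+1)$st along any path that starts at a Legendrian curve. The result does not depend on the path, because a path with Legendrian ends can be deformed to a Legendrian path. Crossing changes are allowed during this deformation, so we never have to construct a Legendrian isotopy from a smooth one. The extension is unique, and uniqueness alone gives the virtual statement. Apart from general position and standard local coordinates, the only result we quote is the classical $h$-principle for \emph{immersed} curves, Theorem \ref{hp}.

Integration along paths is due to Vassiliev \cite{Vassiliev} and Birman and Lin \cite{BL}. Conditions for integrability were studied by Stanford \cite{Stanford}, by Lin \cite{Lin} in $3$-manifolds, and by Kalfagianni \cite{Kalfagianni} for framed links. Lemma \ref{closed} is of this kind. The cubic tangency in the proof of Lemma \ref{legpath} is familiar from the theory of plane curves \cite{Arnold,Goryunov}. Chernov \cite{Chernov} already used the $h$-principle to study the space of Legendrian curves, and Theorem \ref{extension} is a case of his theorem, which we reprove. What is new here, as far as we know, is the induction that combines these tools and makes stabilization unnecessary.

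\section{Virtual Framed and Virtual Legendrian Knots}

\subsection{Rotation number and parity}
Let $M$ be a $3$-manifold with a contact structure $\xi$ and a positive frame field $e_1,e_2,e_3$ such that $e_1,e_2$ span $\xi$. We call such an $M$ \emph{parallelized}, and give it the metric in which the frame is orthonormal.

A \emph{framed curve} is a curve $K$ with a unit normal vector field. Its \emph{Gauss map} $G_K:S^1\to SO(3)$ has the unit tangent as its first column and the framing as its third, both written in the frame $e_1,e_2,e_3$. The \emph{parity} of $K$ is the class of $G_K$ in $\pi_1SO(3)=\mathbb Z/2$.

Legendrian curves always carry their natural framing $e_3$. They are then exactly the framed curves whose Gauss map takes values in the subgroup $SO(2)$ that fixes the third axis. The degree of $G_K:S^1\to SO(2)$ is the \emph{rotation number}. Its residue mod $2$ is the parity.

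\subsection{Virtual isotopy and homotopy}
Curves in $ST^*F$ are understood to lie over the interior of $F$. An orientation preserving embedding $\iota:F\to F'$ induces a contact embedding $\iota_*:ST^*F\to ST^*F'$. As in \cite[Section 5]{CL}, \emph{virtual framed isotopy} is the equivalence relation generated by framed isotopy in each $ST^*F$ and by $K\sim\iota_*K$. Allowing all paths of framed curves in place of isotopies gives \emph{virtual framed homotopy}. Its classes are the components of the space of virtual framed curves. The Legendrian notions are defined likewise.

Parallelize $ST^*F$ by taking $e_1$ tangent to the oriented fibers and $e_3$ on the positive side of the cooriented contact planes. Such frame fields form a convex set, and the maps $\iota_*$ respect this class of frames. Hence parity is an invariant of virtual framed homotopy, and the rotation number is an invariant of virtual Legendrian homotopy. The cusps of a front occur where the velocity of its lift points along $\pm e_1$. So the virtual Maslov number of \cite{CL}, a signed count of cusps, is twice the rotation number, up to a universal sign.

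\section{Vassiliev Invariants}

A \emph{$k$-singular knot} is a curve whose only multiple points are $k$ double points, at each of which the two velocities $T_1,T_2$ are linearly independent. The double points are not numbered. A double point can be resolved in two ways, and in the Legendrian case both resolutions can be made Legendrian. The sign of a resolution is that of $\det(T_1,T_2,N)$, where $N$ points from the second branch to the first. We write $K_+$ and $K_-$ for the two resolutions.

Let $u$ be an isotopy invariant of $k$-singular knots, framed or Legendrian. We say that $u$ \emph{has derivative} $u'$ if
\[
u'(K)=u(K_+)-u(K_-)
\]
for every $(k+1)$-singular knot $K$ and for each of its double points. A knot invariant $v$ has derivatives of all orders, since $v^{(k)}(K)$ is the signed sum of $v$ over the $2^k$ resolutions of $K$. It is a \emph{Vassiliev invariant of order $\le n$} if $v^{(n+1)}=0$. A virtual Vassiliev invariant of order $\le n$ is thus a family of such invariants $v_F$, one for each surface, with $v_{F'}\circ\iota_*=v_F$ for every $\iota:F\to F'$.

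Fix a parallelized $M$ and an integer $r$. Let $X_k$ be the space of framed curves of parity $r \bmod 2$ together with a set of $k$ \emph{marked points} of $M$, each of which has exactly two preimages. Along a path in $X_k$ these $2k$ preimages move continuously. The branches at a marked point may be tangent, and the curve may have other multiple points. Let $Y_k\subset X_k$ consist of the Legendrian curves of rotation number $r$.

A generic point of $X_k$ or $Y_k$ is a $k$-singular knot. The $(k+1)$-singular knots in $X_k$ form a hypersurface, the \emph{wall}, which we coorient toward the positive resolution of the unmarked double point. A generic path $\gamma$ in $X_k$ consists of $k$-singular knots, except that it crosses the wall at finitely many points $K_i$ with signs $\varepsilon_i$. For an invariant $u$ of framed $(k+1)$-singular knots, put
\[
\int_\gamma u=\sum_i\varepsilon_i\,u(K_i).
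\]

\section{Construction of the Isomorphism}

We need three lemmas, which are proved in Sections \ref{sec:flex} and \ref{sec:local}.

\begin{lem}\label{flex}
Every point of $X_k$ can be joined by a path to $Y_k$. Every path in $X_k$ with ends in $Y_k$ is homotopic, with ends fixed, to a path in $Y_k$.
\end{lem}

\begin{lem}\label{closed}
Let $u$ be an invariant of framed $(k+1)$-singular knots that has a derivative. Then $\int_\gamma u$ depends only on the homotopy class of $\gamma$ in $X_k$ with ends fixed.
\end{lem}

For such $u$, the integral is therefore defined along any path between $k$-singular knots.

\begin{lem}\label{legpath}
Let $v$ be an invariant of Legendrian knots of rotation number $r$, and let $u$ be as in Lemma \ref{closed}. Suppose that $u=v^{(k+1)}$ on Legendrian singular knots of rotation number $r$. If $\gamma$ is a path in $Y_k$ between $k$-singular knots $L_0$ and $L_1$, then
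\[
\int_\gamma u=v^{(k)}(L_1)-v^{(k)}(L_0).
\]
\end{lem}

\begin{thm}\label{extension}
In a parallelized contact manifold, every invariant $v$ of order $\le n$ of Legendrian knots of rotation number $r$ extends uniquely to an invariant of order $\le n$ of framed knots of parity $r\bmod 2$.
\end{thm}

\begin{proof}
By downward induction on $k$ we construct invariants $w_k$ of framed $k$-singular knots such that $w_k$ extends $v^{(k)}$ and has derivative $w_{k+1}$. For $k>n$ take $w_k=0$.

Suppose $w_{k+1}$ has been constructed. Given a $k$-singular knot $K\in X_k$, use Lemma \ref{flex} to choose a path $\gamma$ to $K$ from a $k$-singular knot $L\in Y_k$, and put
\begin{equation}\label{formula}
w_k(K)=v^{(k)}(L)+\int_\gamma w_{k+1}.
\end{equation}
If $\tilde L,\tilde\gamma$ is another choice, then $\gamma$ followed by the reverse of $\tilde\gamma$ is homotopic to a path in $Y_k$, by Lemma \ref{flex}. Lemmas \ref{closed} and \ref{legpath} give
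\[
\int_\gamma w_{k+1}-\int_{\tilde\gamma}w_{k+1}=v^{(k)}(\tilde L)-v^{(k)}(L),
\]
so $w_k(K)$ is well defined.

Taking $\gamma$ constant shows that $w_k$ extends $v^{(k)}$. Prolonging $\gamma$ by an isotopy shows that $w_k$ is an invariant. Prolonging it across the wall shows that $w_k'=w_{k+1}$. This completes the induction, and $w_0$ is an extension of $v$ of order $\le n$.

Conversely, the derivatives $w_k=w^{(k)}$ of any extension $w$ of order $\le n$ vanish for $k>n$ and satisfy \eqref{formula}. This determines them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Let $r$ be the rotation number of $\mathcal L$. By Lemma \ref{flex}, the inclusion $Y_0\subset X_0$ is a bijection on path components in every $ST^*F$. These bijections commute with the maps $\iota_*$, so they induce a bijection on virtual homotopy classes. Hence $\mathcal L$ consists of \emph{all} Legendrian curves of rotation number $r$ in $\mathcal F$.

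Let $v=(v_F)\in\mathcal V_n^{\mathcal L}$. The resolutions of a singular knot all lie in one component, so Theorem \ref{extension} applies to each component separately. Thus $v_F$ has a unique extension $w_F$ of order $\le n$ to the knots of $\mathcal F$ in $ST^*F$. For any $\iota:F\to F'$, the invariant $w_{F'}\circ\iota_*$ is also such an extension, so it equals $w_F$. Therefore $(w_F)$ belongs to $\mathcal V_n^{\mathcal F}$, and it is the only preimage of $v$ under $\phi$.

Two knots as in Corollary \ref{cor} lie in the same $\mathcal F$ and have the same rotation number, so they lie in the same $\mathcal L$. On them $v$ agrees with the framed invariant $\phi^{-1}(v)$.
\end{proof}

\section{Proof of Lemma \ref{flex}}\label{sec:flex}

Let $T$ be a compact $1$-manifold, possibly with boundary. A \emph{formal curve} is a pair of maps $f:T\to M$ and $G:T\to SO(3)$. It is \emph{formally Legendrian} if $G$ takes values in $SO(2)$. It is \emph{genuine} if $f$ is an immersion with Gauss map $G$ for some framing.

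\begin{thm}[Smale, Gromov]\label{hp}
Consider a family of formal curves $(f_p,G_p)$, $p\in[0,1]^m$, that is genuine near $\partial T$ for all $p$ and on all of $T$ for $p\in\partial[0,1]^m$. It can be deformed to a genuine family by a deformation that is constant near $\partial T$ and for $p\in\partial[0,1]^m$, and that moves the maps $f_p$ arbitrarily little in the $C^0$ sense. If the family is formally Legendrian, the deformation can be taken formally Legendrian.
\end{thm}

This is the parametric, relative, $C^0$-dense $h$-principle for immersions \cite{Smale,EM} and for Legendrian immersions (\cite[pp.~338--339]{Gromov}, \cite[Section 16.1]{EM}). In the first case the framings are carried along by the covering homotopy property of $SO(3)\to S^2$.

\begin{proof}[Proof of Lemma \ref{flex}]
Let $P$ be a point or $[0,1]$. Let $K_s$, $s\in P$, be a family in $X_k$ that lies in $Y_k$ for $s\in\partial P$. We must deform it into $Y_k$, and all deformations below are constant for $s\in\partial P$. Reparametrization preserves $Y_k$, so we may assume that the set $A\subset S^1$ of preimages of the marked points does not depend on $s$.

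\emph{Step 1: the Gauss maps.} There is a homotopy $G_{s,\tau}$, $\tau\in[0,1]$, from the maps $G_{K_s}$ to maps $S^1\to SO(2)$ of degree $r$. When $P$ is a point, this is the parity assumption.

When $P=[0,1]$, we have a map of the annulus $S^1\times P$ to $SO(3)$ that sends the boundary to $SO(2)$. Since $SO(3)/SO(2)=S^2$ is simply connected, we can push one segment $\{t\}\times P$ into $SO(2)$. Cut along this segment. The boundary of the resulting square maps to $SO(2)$ with degree $r-r=0$, so it bounds a map of the square to $SO(2)$. The two maps of the square are homotopic relative to the boundary, because $\pi_2SO(3)=0$.

\emph{Step 2: near the marked points.} For each $t_0\in A$, work in normal coordinates centered at $K_s(t_0)$ with axes $e_1,e_2,e_3$. Let $\beta$ be a bump function supported in a short interval around $t_0$ and equal to $1$ near $t_0$. Deform $K_s$ on this interval to
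\[
t\longmapsto R_{s,\tau\beta(t)}\,K_s(t),\qquad\text{where } R_{s,\tau}=G_{s,\tau}(t_0)\,G_{s,0}(t_0)^{-1}.
\]
Carry the framing along, rotating it by $R_{s,\tau}$ near $t_0$. Rotations preserve the distance to the center, and this distance has nonzero derivative for $t\ne t_0$. So the branch remains immersed and meets the center only at $t_0$, and the deformation stays in $X_k$.

The new curve, still called $K_s$, has $G_{K_s}(t_0)\in SO(2)$. Write $K_s'=c_1e_1+c_2e_2+c_3e_3$ and solve $\lambda_s'=c_1e_1+c_2e_2$ with $\lambda_s(t_0)=K_s(t_0)$. The arc $\lambda_s$ is Legendrian and agrees with $K_s$ to first order at $t_0$. It equals $K_s$ when $K_s$ is Legendrian. Splicing it in on a very short interval, with framing $e_3$, is a $C^1$-small deformation of the curve and makes $K_s$ Legendrian near $t_0$.

During this step the Gauss map at each $t_0\in A$ followed the path $G_{s,\tau}(t_0)$. Hence the new Gauss maps can be deformed to maps $S^1\to SO(2)$ of degree $r$ relative to $A$. They already take values in $SO(2)$ near $A$, so this can be done relative to a neighborhood of $A$.

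\emph{Step 3: the remaining arcs.} Let $T$ be the complement in $S^1$ of smaller open intervals around the points of $A$. Over $T$, the deformation of Gauss maps just found joins $K_s$ to a formally Legendrian family. The Legendrian case of Theorem \ref{hp} continues it to a genuine Legendrian family of rotation number $r$.

Together these give a family of formal curves over $P\times[0,1]$ that is genuine over the boundary and near $\partial T$. The framed case of Theorem \ref{hp} makes it genuine. The arcs $K_s(T)$ lie at a positive distance from the marked points and are moved arbitrarily little. So no new preimage of a marked point appears, and the deformation lies in $X_k$.
\end{proof}

\section{Proofs of Lemmas \ref{closed} and \ref{legpath}}\label{sec:local}

Each proof comes down to one local model, in which two branches become tangent at a marked point. We choose coordinates $(x,y,z)$, depending smoothly on the parameters of the family, so that the marked point is the origin and the first branch is the $x$-axis. The second branch is then a graph over a fixed interval $|x|\le\delta$. Any small term added to this graph is understood to be cut off near $|x|=\delta$, where the branches are disjoint. The framing is carried along.

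\begin{proof}[Proof of Lemma \ref{closed}]
In $X_k$, an unmarked double point is a condition of codimension $1$, and tangency of the branches at a double point adds $2$ to the codimension. An unmarked triple point has codimension $3$. A third branch through a marked point is excluded by the definition of $X_k$. By multijet transversality, a generic homotopy of paths therefore meets, besides the wall, only finitely many points of the following two types. It suffices to show that the integral of $u$ around each of them is zero.

\emph{Two unmarked double points.} Two sheets of the wall cross at a $(k+2)$-singular knot $K$. A small circle meets each sheet twice, with opposite signs. The integral is $u'(K)-u'(K)=0$.

\emph{Tangency at a marked point.} Write the second branch as $(y,z)=(x\eta(x),x\zeta(x))$. By genericity, $(\eta(0),\zeta(0))$ is a local coordinate system on the parameter disc, and $(\eta'(0),\zeta'(0))\neq0$. Say $\eta'(0)\ne0$. The implicit function theorem and Hadamard's lemma give
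\[
\eta=(x+a)U,\qquad \zeta=b+\eta H.
\]
Here $U\ne0$ and $H$ are smooth in $x$ and the parameters, and $(a,b)$ is again a local coordinate system on the disc. In the coordinates $(x,\,y/U,\,z-Hy)$ the second branch becomes
\[
y=x^2+ax,\qquad z=bx .
\]

The wall is $\{b=0,\ a\ne0\}$, with the unmarked double point at $x=-a$. For small $b\neq 0$ the resolution of this point has, up to a constant sign, the sign of
\[
\det\big((1,0,0),\,(1,-a,b),\,(0,0,ab)\big)=-a^2b .
\]
So both halves of the wall are cooriented toward the same half-plane. A small circle crosses them at $(\pm\epsilon,0)$ with opposite signs. The two $(k+1)$-singular knots at these points are isotopic through the family
\[
y=(x+a/2)^2-\epsilon^2/4,\qquad z=0,\qquad -\epsilon\le a\le\epsilon .
\]
This isotopy takes the marked double point to the unmarked one, which is harmless because $u$ does not depend on markings. The two terms of the integral cancel.
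\end{proof}

\begin{proof}[Proof of Lemma \ref{legpath}]
The Legendrian curves near a given one are the $1$-jets of functions on $S^1$, so multijet transversality also applies in $Y_k$. An unmarked double point again has codimension $1$. Tangency now adds only $1$, since both velocities lie in $\xi$. After a perturbation, $\gamma$ therefore consists of Legendrian $k$-singular knots, apart from finitely many wall crossings and finitely many tangencies at marked points.

At a wall crossing $K$ of sign $\varepsilon$, the value of $v^{(k)}$ changes by $\varepsilon v^{(k+1)}(K)=\varepsilon u(K)$, as required. We show that a tangency contributes zero to both sides.

Take Darboux coordinates, with $\xi=\ker(dz-y\,dx)$. The second branch has front $z=x^2g_s(x)$, where $s$ is the parameter of the path. At the tangency $g_s(0)=0$, and by genericity $\partial_xg$ and $\partial_sg$ are nonzero there. Hence $g_s=(x+a)U$ with $U\neq 0$, and $a$ is a local parameter on the path. After the contact change of coordinates induced by $(x,z)\mapsto(x,z/U)$, the front is
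\[
z=x^3+ax^2 .
\]
Call the corresponding curve $L_a$, and fix a small $\epsilon>0$.

\emph{The integral from $L_{-\epsilon}$ to $L_\epsilon$ is zero.} Consider the family in $X_k$ whose second branch is
\[
y=3x^2+2ax,\qquad z=x^3+ax^2+bx .
\]
It equals $L_a$ for $b=0$, and the branches are tangent at the marked point only for $a=b=0$. A further intersection with the $x$-axis requires $x=-2a/3\neq0$, and then $b=2a^2/9>0$. So the semicircle from $(-\epsilon,0)$ to $(\epsilon,0)$ in the half-plane $b\le0$ misses the wall. It is homotopic to the segment $b=0$, and the integral along it is zero.

\emph{The values $v^{(k)}(L_{-\epsilon})$ and $v^{(k)}(L_\epsilon)$ are equal.} Consider the Legendrian curves whose second branch has front $z=x^3+ax^2+px+q$. The branches meet exactly when this cubic has a multiple root. The cubics with small, distinct roots form two connected sets, according to whether one root or three roots are real. These sets give two isotopy classes of Legendrian $(k-1)$-singular knots, which may coincide.

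The resolutions of $L_a$ at the origin are given by $p=0$ and $0<|q|\ll|a|^3$. The cubic then has one real root if $aq>0$, and three if $aq<0$. Up to a constant sign, the sign of the resolution is that of
\[
\det\big((1,0,0),\,(1,2a,0),\,(0,0,-q)\big)=-2aq .
\]
So the sign of the resolution determines the number of real roots, in the same way for $a=\epsilon$ and for $a=-\epsilon$. Thus $L_\epsilon$ and $L_{-\epsilon}$ have Legendrian isotopic positive resolutions and Legendrian isotopic negative resolutions. Since $v^{(k)}$ is the derivative of $v^{(k-1)}$, it takes the same value on both.
\end{proof}

\end{document}
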